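# Inverse transfers of 2D passive scalar energy in Navier–Stokes flows: existence, the optimal fraction, and helicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the transfer direction of a passive scalar in incompressible two-dimensional flow is nonuniversal. In every randomly stirred periodic Navier–Stokes flow, a Gaussian white pumping can be coupled to the stirring so that a fixed fraction of its input reaches arbitrarily large scales. We determine the optimal fraction over white pumpings and show that it tends to one as the diffusivity vanishes. Helicity, the mechanism originally conjectured, limits the effect instead of causing it.

## 0 Preamble

A pumping that is correlated with the stirring drives a mean scalar current. If this current varies slowly in space, it builds a large-scale gradient, which the eddy diffusivity works against. The results below come from computing this competition exactly.

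## 1 Introduction

We consider, on a periodic box and with zero spatial means,

$$d\theta+v\cdot\nabla\theta\,dt=(\kappa\Delta-\alpha)\theta\,dt+dW_\theta,\tag{1}$$

$$dv+(v\cdot\nabla v+\nabla P)\,dt=(\nu\Delta-\mu)v\,dt+\sum_j\sigma_j\,dB_j,\qquad \nabla\cdot v=0,\tag{2}$$

where $\kappa,\nu>0$ and $\alpha,\mu\ge0$. The $B_j$ are independent Brownian motions for a filtration $(\mathcal F_t)$. The nonzero $\sigma_j$ are $c_kk^\perp\cos k\cdot x$ and $c_kk^\perp\sin k\cdot x$, with $k$ in a finite set $\mathcal K$ of *stirred* wavevectors. The remaining $B_j$ are called *spare*. The pumping $dW_\theta$ is a sum of $dB_j$ with bounded, stationary, predictable coefficients. It is therefore white in time and does not anticipate the flow.

For $\kappa=\nu$ and $\alpha=\mu$, the pair $(v,\theta)$ is a two-dimensional three-component (2D3C) Navier–Stokes flow. Its helicity is $\mathcal C=2\langle\zeta\theta\rangle$, where $\zeta=\operatorname{curl}v$. Brackets denote space averages, $\|\cdot\|$ is the associated $L^2$ norm, and $E$ is expectation.

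Let $\chi$ be the mean input of $\frac12\langle\theta^2\rangle$. In a stationary state put

$$r(k)=\frac1\chi\,E\sum_{|p|\le k}d_p|\hat\theta_p|^2,\qquad d_p=\alpha+\kappa|p|^2 .\tag{3}$$

Below the pumped wavenumbers, the mean flux through $k$ is $-\chi r(k)$. So $r(k)$ is the inversely transferred fraction, and it is nondecreasing in $k$. We call the transfer *genuine* if $r$ stays bounded away from zero as the scale separation grows.

Building on the comparison of active and passive fields in Ref. [2], Zhu [1] conjectured that correlating the pumping with the flow can make the inverse transfer genuine. He proposed helicity as the agent, on the evidence of an absolute equilibrium, and asked for a solvable model. Linkmann, Buzzicotti and Biferale [3] then simulated helically forced 2D3C flows and found only a transient inverse flux. They and Yin et al. [4] split $\theta$ into a multiple of $\zeta$ and a remainder, as we do in Sec. 2. Inverse scalar cascades are known in compressible flows [5], and for velocities built from time-reversed mixers [6]. To our knowledge, a genuine stationary inverse transfer has not been established for (1)–(2).

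The mechanism of the Preamble has a precedent. Kramer and Keating [7] (see also Sec. 9 of Ref. [8]) showed by homogenization that a small-scale source can act on large scales through its correlation with the velocity, much as in the AKA effect [9]. Our questions are whether this correlation can be produced in every Navier–Stokes flow, and how much of the input it can carry.

We obtain four results.

1. *Helicity is an obstruction.* If the relative helicity of the forcing is $\rho$, then at most the fraction $1-\rho^2$ can reach very large scales (Theorem 1).
2. *The direction is nonuniversal.* At every Reynolds and Schmidt number, one velocity field and one Gaussian pumping law give either no inverse transfer or a genuine one, depending on their coupling (Theorem 2).
3. *There is a sharp bound.* The optimal fraction is the share of the eddy diffusivity that is due to the stirring noise. For generic stirring it tends to one as $\kappa\to0$ (Theorem 3).
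4. *Ordinary forcing can suffice.* Over a large-scale shear, jointly Gaussian and homogeneous noise gives a genuine transfer (Theorem 4).

## 2 Independent and $\mathcal C$-injecting pumping

Let $S(t,s)$ be the propagator of (1) without pumping.

**Lemma 1.** *Let the pumping be Gaussian, homogeneous and independent of $v$, with $E|d\hat W_p|^2=q_p\,dt$. Then $E|\hat\theta_p|^2\le T:=\max_{p'}q_{p'}/(2d_{p'})$ for every $p$.*

*Proof.* Put $g(s)=S(0,s)^*e^{ip\cdot x}$, so that $\frac{d}{ds}\|g\|^2=2\sum d_{p'}|\hat g_{p'}|^2$. Given $v$, the variance of $\hat\theta_p(0)$ is $\int_{-\infty}^0\sum q_{p'}|\hat g_{p'}|^2ds\le T\|g(0)\|^2=T$. □

Now take the 2D3C case, with $dW_\theta=\sum h_jdB_j$. Let $\varepsilon$ and $\eta$ be the inputs of $\frac12\|v\|^2$ and $\frac12\|\zeta\|^2$, and define

$$k_f^2=\frac\eta\varepsilon,\qquad \rho=\frac{\sum_jE\langle h_j\operatorname{curl}\sigma_j\rangle}{2\sqrt{\eta\chi}}\in[-1,1],\qquad c=\rho\sqrt{\chi/\eta}.$$

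The numerator of $\rho$ is half the helicity input.

**Theorem 1.** *Every stationary 2D3C solution satisfies*

$$\sqrt{r(k)}\le\sqrt{1-\rho^2}+|\rho|\,k/k_f .$$

*Suppose also that the pumping of $\theta-c\zeta$ is Gaussian, homogeneous, independent of $v$, and spread evenly over $n$ wavevectors with $|p|>k$. If $n_k$ nonzero wavevectors have $|p|\le k$, then, whatever the helicity,*

$$r(k)\le k^2/k_f^2+n_k/n .$$

*Proof.* The field $\theta^\perp=\theta-c\zeta$ solves (1) with coefficients $h_j-c\operatorname{curl}\sigma_j$. Its input is $\chi(1-\rho^2)$. Write $|f|_k^2=E\sum_{|p|\le k}d_p|\hat f_p|^2$. The balances of $\theta^\perp$ and of kinetic energy give $|\theta^\perp|_k^2\le\chi(1-\rho^2)$ and $|\zeta|_k^2\le k^2\varepsilon$. The triangle inequality gives the first bound.

In the second case, Lemma 1 gives $|\theta^\perp|_k^2\le\chi(1-\rho^2)n_k/n$. Now use the triangle and Cauchy–Schwarz inequalities. □

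For pumping that fills an annulus around $k_f$, the second bound is $O(k^2/k_f^2)$. This agrees with the simulations of Ref. [3]. It also explains the equilibrium spectrum of Ref. [1], which in that paper's notation equals $1/\Gamma_{\mathcal Z}+(\Gamma_{\mathcal C}/\Gamma_{\mathcal Z})^2W$, where $W$ is the enstrophy spectrum. *The large-scale excess is a copy of the enstrophy, whose inverse flux vanishes with scale separation.*

## 3 The inverse transfers in an arbitrary Navier–Stokes flow

### 3.1 Some background: the cell flow and its corrector

Let $v$ be any stationary ergodic solution of (2) with period $2\pi$ in both directions. It may have an inverse energy cascade inside this cell. Its Sobolev norms have all moments [10], and it is jointly ergodic with the increments of $B$. After exchanging the axes if necessary, some $k\in\mathcal K$ has $k_1\ne0$.

The scalar lives on the box $2\pi\times2\pi/K$, where $1/K\ge3$ is an integer. We take $\alpha=aK^2$ with $a\ge0$ fixed, and put $A=a+\kappa$. The pumping is

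$$dW_\theta=\sqrt2\,\mathrm{Re}\Big[e^{iKx_2}\sum_jh_j\,dB_j\Big].\tag{4}$$

The $h_j$ are complex and cell-periodic, with Fourier support in a symmetric set $\mathcal P\subset\mathbb Z^2\setminus\{0\}$. They satisfy $\|h\|^2:=\sum\|h_j\|^2\le M^2$, and $\chi=\frac12E\|h\|^2$. All pumped wavenumbers are at least $1-K$. [Other Bloch components of a pumping never reach the wavevector $(0,K)$, so they are omitted.] We study $r_K=r(K)$ as $K\to0$.

With $S$ now acting on the cell and $\alpha=0$, define

$$\Phi(u)=\int_0^\infty E\big[S(t,0)^*v_2(t)\,\big|\,v(0)=u\big]dt,\qquad\varphi(t)=\Phi(v(t)).\tag{5}$$

This is the usual corrector of homogenization theory, namely the expected future displacement of a tracer. See Ref. [11] for its use with (2).

**Lemma 2.** *The field $\varphi$ has zero mean, $\|\varphi\|$ has all moments, and $E\|\nabla\varphi\|^2<\infty$. There are real stationary predictable fields $Y_j$, vanishing for spare $j$, such that*

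$$d\varphi=-(v\cdot\nabla\varphi+\kappa\Delta\varphi+v_2)\,dt+\sum_jY_j\,dB_j,\tag{6}$$

$$D:=E\langle v_2\varphi\rangle=\kappa E\|\nabla\varphi\|^2+\tfrac12E\|Y\|^2 .\tag{7}$$

The proof is in Appendix A. The number $D$ is the eddy diffusivity along $x_2$, and (7) splits it into a molecular part and a part due to the stirring noise. With $P_{\mathcal P}$ the Fourier projection onto $\mathcal P$, we put

$$D_{\mathcal P}=\tfrac12E\|P_{\mathcal P}Y\|^2\le D .$$

The next lemma shows that the noise part never vanishes, however turbulent the flow is.

**Lemma 3.** *Let $k\in\mathcal K$ with $k_1\ne0$, and put $e=\cos k\cdot x$ and $m_j=\langle Y_je\rangle$. Then $E|m|^2>0$.*

*Proof.* Otherwise (6) gives, almost surely and for all $T$,

$$\langle\Phi(v(T))e\rangle-\langle\Phi(v(0))e\rangle=\int_0^T\big\langle\Phi(v)\,(v\cdot\nabla e+\kappa|k|^2e)-v_2e\big\rangle\,dt.\tag{8}$$

The solution of (2) depends continuously on $v(0)\in H^5$ and on the path $B$. The map $\Phi$ is locally bounded and weakly continuous, by dominated convergence in (5). So (8) holds for *every* continuous path $B$ and every $v(0)$ in the support of the stationary law. That support is closed and invariant under all such paths. Since unforced solutions decay, it contains $0$.

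Let $\sigma=k^\perp e$. Since $\sigma\cdot\nabla\sigma=0$, the field $v=s(t)\sigma$ solves (2) with a suitable path $B$, for every continuous $s$ with $s(0)=0$. Also $\sigma\cdot\nabla e=0$. For the continuous function $f(s)=\langle\Phi(s\sigma)e\rangle$, (8) becomes

$$f(s(T))-f(0)=\int_0^T\big[\kappa|k|^2f(s(t))-\tfrac12k_1s(t)\big]dt .$$

Taking $s(t)=s_1t/T$ and letting $T\to0$ shows that $f$ is constant. The integrand must then vanish for every value of $s$, which contradicts $k_1\neq0$. □

### 3.2 The large-scale balance

Write $\theta=\sqrt2\,\mathrm{Re}(e^{iKx_2}\vartheta)$ with $\vartheta$ cell-periodic. Then

$$d\vartheta=\big[-v\cdot\nabla\vartheta-iKv_2\vartheta+\kappa\Delta\vartheta+2i\kappa K\partial_2\vartheta-AK^2\vartheta\big]dt+\sum h_jdB_j .\tag{9}$$

Let $G=iK\langle\vartheta\rangle$ be the large-scale gradient, and let $\vartheta'=\vartheta-\langle\vartheta\rangle$. Then

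$$\dot G=K^2\big(\langle v_2\vartheta'\rangle-AG\big),\qquad r_K=A\,E|G|^2/\chi .\tag{10}$$

All moments of $|G|$ and $\|\vartheta'\|$ are bounded uniformly in $K$ (Appendix A).

**Proposition.** *Let $\xi=\sum_j\langle Y_jh_j\rangle$. As $K\to0$, with $h$ allowed to depend on $K$ and $M$ fixed,*

$$(A+D)\,EG=E\xi+o(1),\qquad(A+D)\,E|G|^2=\mathrm{Re}\,E[\bar G\xi]+o(1).\tag{11}$$

*If $h$ does not depend on $K$ and is jointly ergodic with the flow and the noise, then*

$$\lim_{K\to0}r_K=\frac{A\,|F|^2}{(A+D)^2\chi},\qquad F=E\xi .\tag{12}$$

*Proof.* Apply Itô's formula to $\Psi=\langle\varphi\vartheta'\rangle=\langle\varphi\vartheta\rangle$, using (6) and (9). The terms containing $v\cdot\nabla$ and $\kappa\Delta$ cancel, which leaves

$$d\Psi=\big[\xi-\langle v_2\vartheta'\rangle-G\langle\varphi v_2\rangle+R\big]dt+d(\text{local martingale}),$$

$$R=-iK\langle\varphi v_2\vartheta'\rangle-2i\kappa K\langle\vartheta'\partial_2\varphi\rangle-AK^2\Psi .$$

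The moment bounds give $E[(1+|G|)|R|]=O(K)$ and $E|\dot G\Psi|=O(K^2)$. By (10) and stationarity,

$$E\langle v_2\vartheta'\rangle=A\,EG,\qquad \mathrm{Re}\,E[\bar G\langle v_2\vartheta'\rangle]=A\,E|G|^2 .$$

Stationarity of $\Psi$ and of $\bar G\Psi$ therefore yields

$$A\,EG+E[G\langle\varphi v_2\rangle]=E\xi+O(K),$$

$$A\,E|G|^2+E[|G|^2\langle\varphi v_2\rangle]=\mathrm{Re}\,E[\bar G\xi]+O(K).$$

Next we use the slowness of $G$. Let $X$ be $G$, $\bar G$ or $|G|^2$. Let $z$ be a square-integrable stationary ergodic process that does not depend on $K$. By (10), $X(t)-X(0)$ is $O(K^2t)$ in mean square. Hence

$$E[Xz]=\frac1T\int_0^TE[X(t)z(t)]\,dt=E\Big[X(0)\,\frac1T\int_0^Tz\,dt\Big]+O(K^2T).$$

Letting $K\to0$ and then $T\to\infty$, the mean ergodic theorem gives

$$E[Xz]-EX\,Ez\to0 .\tag{13}$$

The choice $z=\langle\varphi v_2\rangle$ proves (11). For fixed $h$ we may also take $z=\xi$. Then $EG\to F/(A+D)$ and $E|G|^2\to|F|^2/(A+D)^2$, which is (12). □

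### 3.3 One velocity, one pumping law, two outcomes

Consider the homogeneous Gaussian pumping

$$dW_\theta=\sqrt2\sum_pb_p\big[\cos(p\cdot x+Kx_2)\,d\beta_p+\sin(p\cdot x+Kx_2)\,d\beta'_p\big].\tag{14}$$

The $\beta_p,\beta_p'$ are independent standard Brownian motions. The sum is over finitely many $p\in\mathbb Z^2\setminus\{0\}$, and $b_p\ge0$. We assume that $b_k>0$ for one stirred $k$ with $k_1\ne0$.

**Theorem 2.** *Fix any $\nu,\kappa>0$, any $\mu,a\ge0$, and any flow $v$ as in Sec. 3.1.*

*(i) If (14) is independent of $v$, then $r_K=O(K^2)$.*

*(ii) The $\beta_p,\beta'_p$ can be chosen as independent $(\mathcal F_t)$-Brownian motions, not depending on $K$, so that $\lim_{K\to0}r_K>0$. The mean scalar energy in the gravest mode then grows like $K^{-2}$, while that in all other modes together stays bounded.*

*Proof.* Part (i) follows from Lemma 1, since $T$ is bounded and $d_{(0,K)}=AK^2$.

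For (ii), take $m$ from Lemma 3. Where $m\neq0$ put $n=m/|m|$. Elsewhere let $n$ be the unit vector of one spare index. Set $d\beta_k=\sum n_jdB_j$, and use further distinct spare $B_j$ for all the other Brownian motions in (14). By Lévy's characterization, these are independent standard Brownian motions. So the pumping has exactly the prescribed law.

In the form (4), we have $\sum h_jdB_j=\sum b_pe^{ip\cdot x}(d\beta_p-i\,d\beta_p')$. Therefore

$$\mathrm{Re}\,F=b_k\,E\sum_jn_j\langle Y_j\cos k\cdot x\rangle=b_k\,E|m|>0,$$

and (12) applies. The last assertion follows from $|\langle\vartheta\rangle|=|G|/K$ and the bound on $\vartheta'$. □

The case $\kappa=\nu$, $a=\mu=0$ is the 2D3C Navier–Stokes system without friction. These solutions have *zero helicity*, because $\theta$ and $\zeta$ share no wavevector. Since $r(k)\ge r_K$ for $k\ge K$, the flux is inverse at every wavenumber between $K$ and the pumping. If the pumping lies at the stirring scale, this includes the whole inverse-cascade range of the velocity.

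## 4 Controlling the transferred fraction

### 4.1 The attainable and unattainable fractions

**Theorem 3.** *Put*

$$r_*=\frac{4A\,D_{\mathcal P}}{(A+D)^2}\le\frac{D_{\mathcal P}}D ,$$

*where equality holds when $A=D$.*

*(a) Every family of pumpings (4) with fixed $\chi$ and $M$ satisfies $\limsup_{K\to0}r_K\le r_*$. This includes pumpings that depend on $K$ or on the history of $\theta$.*

*(b) Every number in $[0,r_*)$ is the limit of $r_K$ for some pumping.*

*(c) Let $\mu=0$ and $\mathcal P=\mathbb Z^2\setminus\{0\}$. Suppose that $\mathcal K$ generates $\mathbb Z^2$ and contains vectors of different lengths. Then $\liminf_{\kappa\to0}D>0$ and $D_{\mathcal P}/D\to1$ as $\kappa\to0$. With $a=D-\kappa$, any prescribed fraction in $[0,1)$ is thus attained for all sufficiently small $\kappa$.*

*Proof of (a) and (b).* Let $y=\|P_{\mathcal P}Y\|$ and $y_n=\min(y,n)$. Since $|\xi|\le\|h\|y$,

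$$E|G\xi|\le\sqrt{2\chi}\,\big(E[|G|^2y_n^2]\big)^{1/2}+M\big(E|G|^2\big)^{1/2}\big(E(y-y_n)^2\big)^{1/2}.$$

Let $g$ be a limit point of $E|G|^2$. Use (11), apply (13) with $z=y_n^2$, and let $n\to\infty$. This gives $(A+D)g\le2\sqrt{\chi D_{\mathcal P}\,g}$, which by (10) is (a).

For (b), take $h=\mathbf 1_{\{y\le n\}}P_{\mathcal P}Y$. Then $|F|^2/\chi=2E[y^2\mathbf 1_{\{y\le n\}}]$, which tends to $4D_{\mathcal P}$. So the limit (12) approaches $r_*$. Adding an independent pumping increases $\chi$ without changing $F$, and this gives every smaller positive value. An independent pumping alone gives zero. □

The optimum $A=D$ is an impedance matching, as in the maximum power theorem for circuits.

### 4.2 The limit of small diffusivity

We use one mixing result, due to Cooperman and Rowan (Theorem 1.2 of Ref. [12]). Under the hypotheses of (c), for $\kappa=0$, $v(0)=u\in H^5$ and mean-zero $g\in L^2$, it states that

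$$\|S(t,0)g\|_{H^{-1}}\le\Xi\,e^{-t/C}\big(1+\|u\|_{H^1}^{1/2}\big)\|g\| ,$$

with $E\,\Xi^2\le C$ uniformly in $u$ and $g$.

*Proof of (c).* The enstrophy balance gives $E\|v(t)\|_{H^1}^2\le C(1+\|u\|^2_{H^1})$. By duality and Cauchy–Schwarz, the integrand of (5) at $\kappa=0$ has $L^2$ norm at most $Ce^{-t/C}(1+\|u\|_{H^1})^{3/2}$.

So (5) defines a field $\varphi^0$ whose $L^2$ norm has all moments. It satisfies (6) with $\kappa=0$ in the sense of distributions (Appendix A). Call its martingale coefficients $Y^0$. The proof of Lemma 3 applies unchanged and gives $E|\langle Y^0e\rangle|^2>0$.

Put $J=e^{\kappa\Delta}$ and $\psi=J\varphi^0$. Then

$$d\psi=-(v\cdot\nabla\psi+v_2+R_\kappa)\,dt+\sum JY_j^0\,dB_j,$$

$$R_\kappa=\nabla\cdot\big[J(v\varphi^0)-vJ\varphi^0\big]+(J-1)v_2 .$$

We claim that

$$\kappa E\|\nabla\psi\|^2+\kappa^{-1}E\|R_\kappa\|_{H^{-1}}^2\to0 .\tag{15}$$

The first term tends to zero by dominated convergence in Fourier space. For the second, note that $\|(J-1)v_2\|_{H^{-1}}\le\kappa\|v\|_{H^1}$. The commutator is treated as by DiPerna and Lions [13]. We have $\|J(vf)-vJf\|\le C\sqrt\kappa\,\|\nabla v\|_\infty\|f\|$, and the left side is $O(\kappa)$ for smooth $f$. By density it is $o(\sqrt\kappa)$ for every $f\in L^2$. Dominated convergence now proves (15).

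Let $\tilde\varphi=\varphi-\psi$. The stationary balance of $\|\tilde\varphi\|^2$ reads

$$\tfrac12E\|Y-JY^0\|^2+\kappa E\|\nabla\tilde\varphi\|^2=-\kappa E\langle\nabla\tilde\varphi\cdot\nabla\psi\rangle-E\langle\tilde\varphi R_\kappa\rangle .$$

By Young's inequality and (15), the left side tends to zero. Hence $\kappa E\|\nabla\varphi\|^2\to0$ and $E|\langle Ye\rangle|^2\to E|\langle Y^0e\rangle|^2>0$. The assertion follows from (7). □

### 4.3 A solvable 2D3C flow

Stir only the wavevector $(1,0)$. Then $v=(0,V(x_1,t))$ is an Ornstein–Uhlenbeck parallel flow with relaxation rate $\gamma=\nu+\mu$. Substitution in (6) gives, for $(1,0)\in\mathcal P$,

$$\varphi=\frac V{\gamma+\kappa},\qquad D=\frac{E\langle V^2\rangle}{\gamma+\kappa},\qquad\frac{D_{\mathcal P}}D=\frac\gamma{\gamma+\kappa}.$$

Here $Y$ is deterministic. The optimal pumping is simply $\cos Kx_2$ times the second component of the stirring force, so it is jointly Gaussian with the stirring.

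For $\kappa=\nu$ and $a=\mu=0$, it gives $r_K\to2\nu D/(\nu+D)^2$. *When $E\langle V^2\rangle=2\nu^2$, half of the vertical energy input of this 2D3C flow reaches the largest scale in the limit $K\to0$.*

## 5 Homogeneous Gaussian noise over a large-scale shear

So far the large scale has entered through the small offset between pumped and stirred wavevectors. We now let a large-scale flow supply it instead.

Take the square box of side $2\pi$, with $\nu=1$, $\alpha=\mu=0$ and $y=x_2$. Let $k=(N,N)$ and $U=(sN^2\sin y,\,0)$. Force (2) with

$$U\,dt+\delta(\sigma_1dB_1+\sigma_2dB_2),\qquad \sigma_1+i\sigma_2=\sigma:=(-1,1)\,e^{ik\cdot x}.$$

Pump the scalar with

$$dW_\theta=\cos(k\cdot x)\,dB_1+\sin(k\cdot x)\,dB_2 .$$

The two noises are jointly Gaussian and jointly homogeneous. They inject no helicity, and $\chi=\frac12$.

**Theorem 4.** *There are constants $s\in(0,1]$ and $\lambda,c_0,N_0>0$ with the following property. If $N\ge N_0$, $\kappa=\lambda\delta^2N^{-4}$, and $\delta$ is small enough depending on $N$, then every stationary solution has $r(1)\ge c_0$. An independent pumping with the same law gives $r(1)\le N^{-2}$.*

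*Proof.* The last claim is Lemma 1 with $T=1/(8\kappa N^2)$.

Write $v=U+\delta w$. Let $\mathcal L$ be the Navier–Stokes operator linearized at $U$, and let $\mathcal B(w)$ be the solenoidal part of $w\cdot\nabla w$. By Appendix B, $e^{t\mathcal L}$ decays exponentially. Moreover, as $\delta\to0$, $w$ converges in all moments of all Sobolev norms to the Gaussian field

$$w^0(t)=\sum_j\int_{-\infty}^te^{(t-t')\mathcal L}\sigma_j\,dB_j(t') .$$

*An exact balance.* Define

$$\Lambda w=\int_0^\infty e^{tU\cdot\nabla}\big[(e^{t\mathcal L}w)_2\cos y\big]dt ,$$

so that $\Lambda\mathcal Lw+U\cdot\nabla\Lambda w+w_2\cos y=0$. Itô's formula for the stationary process $\langle\theta\,(\sin y+\delta\Lambda w)\rangle$ gives

$$\kappa E\langle\theta\sin y\rangle=\delta F+\delta^2E\langle\theta\,\mathcal R(w)\rangle+\kappa\delta\,E\langle\theta\,\Delta\Lambda w\rangle,\tag{16}$$

where now $F=\mathrm{Re}\langle e^{-ik\cdot x}\Lambda\sigma\rangle$ and $\mathcal R(w)=\nabla\cdot(w\Lambda w)-\Lambda\mathcal B(w)$.

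*The remainder.* The operator $\mathcal L$ preserves the $x_1$-wavenumber. A perturbation with vorticity $e^{iNx_1}g(y,t)$ has $|w|\le2\|g\|_\infty/N$, and it obeys

$$\partial_tg=(\partial_y^2-N^2)g-isN^3\sin y\;g-sN^2\sin y\;\hat w_2,\qquad\hat w_2=-iN(N^2-\partial_y^2)^{-1}g .\tag{17}$$

The last term is at most $N\|g\|_\infty$. The maximum principle therefore gives $\|g(t)\|_\infty\le e^{-N^2t/2}\|g(0)\|_\infty$ for $N\ge2$.

For $\sigma$ we have $g(0)=2iNe^{iNy}$. So the Gaussian fields $\operatorname{curl}w^0$, $w^0$ and $\Lambda w^0$ have pointwise standard deviations $O(1)$, $O(N^{-1})$ and $O(N^{-3})$ respectively. In root mean square it follows that $\|w^0\Lambda w^0\|=O(N^{-4})$ and $\|\mathcal B(w^0)\|\le\|w^0\operatorname{curl}w^0\|=O(N^{-1})$.

The field $\mathcal B(w^0)$ has $x_1$-wavenumbers $0$ and $\pm2N$. The operator $\Lambda$ annihilates the first part, which is a parallel flow along $x_1$. On the second part, the energy inequality gives $\|e^{t\mathcal L}\|\le e^{-3N^2t}$. Thus $\Lambda$ gains a factor $N^{-2}$, and the $H^{-1}$ norm gains another $N^{-1}$. Altogether

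$$E\|\mathcal R(w^0)\|_{H^{-1}}^2\le CN^{-8},$$

with $C$ independent of $N$ and $s$.

We also have $E\|\nabla\theta\|^2=1/(2\kappa)$, and $\kappa|E\langle\theta\sin y\rangle|\le\frac12\sqrt{\kappa\,r(1)}$ by (3). Dividing (16) by $\delta N^{-2}$ gives

$$N^2|F|\le\tfrac12\sqrt{\lambda\,r(1)}+C\lambda^{-1/2}+o(1)\qquad(\delta\to0).\tag{18}$$

*The source term.* Put $\tau=N^2t$, $\ell=1-s\tau\cos y$ and $H=\exp\big[-\int_0^\tau(1+\ell^2)\,d\tau'\big]$. Consider the pair

$$g=2iN\,e^{iN(y-s\tau\sin y)}H,\qquad \hat w_2=2\,e^{iN(y-s\tau\sin y)}\frac{H}{1+\ell^2}.$$

Substitution shows that it satisfies (17) with relative error $O(1/N)$, uniformly for bounded $\tau$. By the maximum principle it approximates $e^{t\mathcal L}\sigma$ to the same order. The operator $e^{tU\cdot\nabla}$ multiplies by $e^{iNs\tau\sin y}$, which cancels the shear phase. Dominated convergence gives

$$N^2F\to f(s)=\int_0^\infty\Big\langle\frac{2H\cos y}{1+\ell^2}\Big\rangle d\tau\qquad(N\to\infty).$$

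Here $f(0)=0$ and $f'(0)=\frac12\int_0^\infty(\tau+\tau^2)e^{-2\tau}d\tau=\frac14$.

Fix $s$ with $f(s)>0$, and then fix $\lambda$ with $C\lambda^{-1/2}\le f(s)/4$. For large $N$ and small $\delta$, (18) gives $r(1)\ge f(s)^2/(4\lambda)$. □

## 6 On the conjecture and what remains open

Theorems 2–4 establish the nonuniversality conjectured in Ref. [1]. Theorem 1 rules out the helical route for the forcings it covers. The correlation that matters is the one between the pumping and the future displacement of tracers.

The results have three limitations.

- The transfers we construct are nonlocal in scale. We do not claim a step-by-step cascade.
- The flow of Secs. 3 and 4 solves (2) on the long box, but we do not prove that it is stable there.
- In Theorem 4 the large-scale flow is maintained by a force, and the Schmidt number is large.

Whether homogeneous Gaussian small-scale noise alone gives a genuine inverse transfer in developed turbulence remains open.

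## Appendix

### A. The corrector and the moment bounds

*Proof of Lemma 2.* The field $\varphi^*(t)=\int_t^\infty S(t',t)^*v_2(t')\,dt'$ solves

$$\partial_t\varphi^*=-(v\cdot\nabla\varphi^*+\kappa\Delta\varphi^*+v_2).$$

Since $\|S(t',t)\|\le e^{-\kappa(t'-t)}$, the norm $\|\varphi^*\|$ has all moments. The energy balance gives $E\|\nabla\varphi^*\|^2<\infty$. By the Markov property $\varphi(t)=E[\varphi^*(t)|\mathcal F_t]$, so $\varphi$ inherits both bounds.

Since $v$ is adapted, conditioning the weak form of the equation shows that

$$\langle\varphi(t)e\rangle+\int_0^t\langle v_2e-\varphi\,v\cdot\nabla e+\kappa\varphi\Delta e\rangle\,dt'$$

is a square-integrable martingale for every trigonometric polynomial $e$. It is adapted to $v(0)$ and the stirring noise, so Itô's representation theorem gives (6). The $Y_j$ are densities of covariations with the $B_j$, so they can be chosen stationary.

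For the Fourier truncation $P_n$, stationarity of $\|P_n\varphi\|^2$ gives

$$\tfrac12E\|P_nY\|^2+\kappa E\|\nabla P_n\varphi\|^2=E\langle v_2P_n\varphi\rangle+E\langle P_n\varphi\;v\cdot\nabla\varphi\rangle .$$

The last term tends to zero by dominated convergence, which proves (7). □

For $\kappa=0$, obtain the same martingales by cutting off the time integral at $T$ and letting $T\to\infty$, using the bound in Sec. 4.2. The Fourier coefficients of $Y^0$ grow at most linearly in root mean square, so $E\|JY^0\|^2<\infty$.

*Moments.* Differences of solutions of (9) decay exponentially. The stationary solution is therefore the limit of solutions started from zero in the remote past.

For $X=\|\vartheta\|^2$, the drift is at most $-2\kappa K^2X+M^2$ and the quadratic variation rate is at most $4M^2X$. Hence

$$2\kappa K^2EX^n\le(2n-1)M^2EX^{n-1}.$$

Since $|G|^2\le K^2X$, this bounds all moments of $G$ uniformly in $K$.

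For $X'=\|\vartheta'\|^2$, the drift is at most $-\frac\kappa4X'+\frac4\kappa|G|^2\|v\|^2+M^2$ and the quadratic variation rate is at most $4M^2X'$. This bounds all moments of $X'$.

[The stochastic integrals dropped in our stationary balances are continuous local martingales with stationary integrable increments. They have mean zero, because otherwise the ergodic theorem would make them tend to $+\infty$ or $-\infty$ with positive probability.]

### B. The weak-noise limit

Here $N$ is fixed, and we follow Marchioro's argument [14]. The quantity $Q=\sum(|p|^2-1)|\hat v_p|^2$ is conserved by the nonlinearity and is unaffected by the force $U$. Viscosity contributes at most $-4Q$ to $dQ/dt$. Itô's formula then gives $EQ^n=O(\delta^{2n})$.

Split $v=v_{\le}+v_>$ at $|p|=1$. The first shell has no self-interaction, so

$$\dot v_\le=-(v_\le-U)+O(\|v\|\,\|v_>\|).$$

All moments of $\|v\|$ are bounded by the energy estimate. It follows that $\|w\|_{H^1}$ has moments bounded uniformly in $\delta$.

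The same two steps, applied to the linearized equation, show that $e^{t\mathcal L}$ decays exponentially. Being a lower-order perturbation of the Stokes semigroup, it also has the usual parabolic smoothing. Finally,

$$w(t)-w^0(t)=-\delta\int_{-\infty}^te^{(t-t')\mathcal L}\mathcal B(w(t'))\,dt' .$$

Start from $\|\mathcal B(w)\|_{H^{-1/2}}\le C\|w\|_{H^1}^2$ and bootstrap the regularity. This gives $w-w^0=O(\delta)$ in all moments of every Sobolev norm.

## References

[1] J.-Z. Zhu, 2D2C, 2D3C, 2C2Dcw1C3D, 3D3C, rotating turbulence, thin-layer flows, quasi-static magnetohydrodynamics (QSMHD), and beyond. arXiv:1408.1503.

[2] A. Celani, M. Cencini, A. Mazzino and M. Vergassola, Active and passive fields face to face. New J. Phys. **6**, 72 (2004).

[3] M. Linkmann, M. Buzzicotti and L. Biferale, Nonuniversal behaviour of helical two-dimensional three-component turbulence. Eur. Phys. J. E **41**, 4 (2018).

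[4] X.-Y. Yin, W. Agoua, T. Wu and W. J. T. Bos, The influence of the vorticity-scalar correlation on mixing. arXiv:2402.16762.

[5] K. Gawędzki and M. Vergassola, Phase transition in the passive scalar advection. Physica D **138**, 63 (2000).

[6] A. Cheskidov and X. Liu, Inverse energy cascade and non-uniqueness for the advection-diffusion equation. arXiv:2610.01779.

[7] P. R. Kramer and S. R. Keating, Homogenization theory for a replenishing passive scalar field. Chin. Ann. Math. B **30**, 631 (2009).

[8] J.-L. Thiffeault, Using multiscale norms to quantify mixing and transport. Nonlinearity **25**, R1 (2012).

[9] U. Frisch, Z.-S. She and P.-L. Sulem, Large-scale flow driven by the anisotropic kinetic alpha effect. Physica D **28**, 382 (1987).

[10] S. Kuksin and A. Shirikyan, *Mathematics of Two-Dimensional Turbulence*. Cambridge University Press (2012).

[11] T. Komorowski, S. Peszat and T. Szarek, Passive tracer in a flow corresponding to two-dimensional stochastic Navier–Stokes equations. Nonlinearity **26**, 1999 (2013).

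[12] W. Cooperman and K. Rowan, Exponential scalar mixing for the 2D Navier–Stokes equations with degenerate stochastic forcing. arXiv:2408.02459.

[13] R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces. Invent. Math. **98**, 511 (1989).

[14] C. Marchioro, An example of absence of turbulence for any Reynolds number. Commun. Math. Phys. **105**, 99 (1986).
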